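\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Optimal inversion for the bounded jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\btl}{\leq_{bT}}
\newcommand{\bte}{\equiv_{bT}}
\newcommand{\es}{\emptyset}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Res}{\mathbin{\upharpoonright\!\!\upharpoonright}}
\newcommand{\conv}{\!\downarrow}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
Anderson and Csima proved that every bounded Turing ($bT$) degree between $\es^b$ and $\es^{2b}$ contains the bounded jump of an $\omega$-c.e.\ set. Ng and Yu proved that c.e.\ sets do not suffice. We extend the inversion theorem to all oracles and all finite iterates: if $C\oplus\es'\btl D$, then the $k$-th bounded jump maps the degrees between $C$ and $D$ onto the degrees between $C^{kb}$ and $D^{kb}$. We then find exactly how low in the Ershov hierarchy the inverses can be taken. For $j\geq 0$ and $k\geq 1$, every degree between $\es^{kb}$ and $\es^{(j+k+1)b}$ contains the $k$-th bounded jump of an $\alpha$-c.e.\ set if and only if $\alpha\geq\omega^j+\omega$. Finally, we show that for every $n\geq 2$ the $n$-c.e.\ sets have the same bounded jumps, up to $bT$ degree, as the $2$-c.e.\ sets. The c.e.\ sets have strictly fewer, and we characterize these.
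\end{abstract}

\section{Introduction}

A jump inversion theorem tells us which degrees are jumps, and how simple a set with a given jump can be. For the Turing jump both questions have classical answers. Shoenfield \cite{Shoenfield} showed that each $\Sigma_2$ degree above $\es'$ contains the jump of a $\Delta_2$ set. Sacks \cite{Sacks} showed that this set can be taken c.e., and Robinson \cite{Robinson} inverted the jump inside prescribed intervals of c.e.\ degrees.

The situation changes when we require a computable bound on the use of each reduction. This gives bounded Turing ($bT$) reducibility, also called weak truth-table reducibility. Csima, Downey, and Ng \cite{CDN} showed that the theorems of Shoenfield and Sacks both fail for the Turing jump on the $bT$ degrees. Anderson and Csima \cite{AC} introduced an operator suited to these degrees, the bounded jump $A^b$. They proved that the sets $bT$ reducible to the $n$-th iterate $\es^{nb}$ are the $\omega^n$-c.e.\ sets. They also recovered Shoenfield's theorem: whenever $\es^b\btl B\btl\es^{2b}$, some $\omega$-c.e.\ set $A$ has $A^b\bte B$. They asked whether $A$ can be taken c.e., and Ng and Yu \cite{NY} showed that in general it cannot. Lowness and highness for the bounded jump are studied in \cite{ACL} and \cite{NY}.

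These results concern one application of the jump and one interval of degrees, and they leave a gap between the c.e.\ and the $\omega$-c.e.\ sets. In this paper we remove both restrictions and close the gap.

We first prove an interpolation theorem. If $C\oplus\es'\btl D$ and $C^{kb}\btl B\btl D^{kb}$, then $B\bte A^{kb}$ for some $A$ between $C$ and $D$. The theorem of Anderson and Csima is the case $C=\es$, $D=\es'$, $k=1$. We also show that the hypothesis $\es'\btl D$ cannot be dropped.

By interpolation, each degree between $\es^{kb}$ and $\es^{(j+k+1)b}$ contains the $k$-th bounded jump of an $\omega^{j+1}$-c.e.\ set. Our main theorem is that the least ordinal which can replace $\omega^{j+1}$ here is $\omega^j+\omega$. For example, every $\omega^3$-c.e.\ degree above $\es'$ contains the bounded jump of an $(\omega\cdot 2)$-c.e.\ set, and no smaller ordinal will do. For $j=0$ the lower bound strengthens the theorem of Ng and Yu. We obtain a set $B$ with $\es^b<_{bT}B\btl\es^{2b}$ such that no degree strictly above $\es^b$ and at or below $B$ contains the bounded jump of an $n$-c.e.\ set, for any $n$.

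We then compare the finite levels of the Ershov hierarchy with one another. Every $n$-c.e.\ set turns out to have the same bounded jump, up to $bT$ degree, as some $2$-c.e.\ set. This collapse does not reach the c.e.\ sets, for any finite iterate of the jump. We finish by characterizing the degrees for which Sacks inversion does hold.

Several of our methods have earlier sources. The coding used for interpolation is a static version of the movable markers of \cite{AC}. Reductions whose use is bounded by an $\omega$-c.e.\ function were connected with the bounded jump in \cite{NY}. The upper bound in the main theorem uses a measure-theoretic variant of the proof of the low basis theorem \cite{JS}. The lower bound uses the anti-complex sets of Franklin, Greenberg, Stephan, and Wu \cite{FGSW}, together with a device resembling box promotion \cite{CDG}.

\section{Notation}

We write $A\res u$ for the string consisting of the first $u$ bits of $A$, and we let $A\Res u=\{y\in A\mid y\leq u\}$. Strings, tuples, and finite sets are identified with their codes. The pairing function is increasing in both arguments, and $Y^{[i]}=\{z\mid\la i,z\ra\in Y\}$. A computation which converges by stage $s$ has value less than $s$. The letters $p$ and $q$ always denote strictly increasing computable functions.

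An \emph{approximation} to a set or function $v$ is a computable function $v_s(x)$ with $\lim_s v_s(x)=v(x)$. A set is $n$-c.e.\ if it has an approximation which starts with $\es$ and changes at most $n$ times at each argument. For $\omega\leq\alpha<\omega^\omega$, a set $A$ is $\alpha$-c.e.\ if it has an approximation together with a computable function $o_s(x)<\alpha$ which is nonincreasing in $s$ and decreases whenever $A_s(x)$ changes. All ordinals are below $\omega^\omega$ and are coded by their Cantor normal forms.

The bounded jump of $A$ is
$$A^b=\{x\mid \exists i\leq x\,[\varphi_i(x)\conv\ \wedge\ \Phi_x^{A\Res\varphi_i(x)}(x)\conv]\},$$
and $A^{kb}$ is its $k$-th iterate, with $A^{0b}=A$. We use the following facts from \cite{AC}.
\begin{enumerate}
\item The bounded jump is order preserving and strictly increasing on the $bT$ degrees.
\item $\es^b\equiv_1\es'$, $\es'\leq_{tt}A^b$, and $A^b\equiv_T A\oplus\es'$.
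\item The set $A^{b_0}=\{\la e,i,x\ra\mid\varphi_i(x)\conv\ \wedge\ \Phi_e^{A\Res\varphi_i(x)}(x)\conv\}$ is $1$-reducible to $A^b$.
\item For $n\geq1$, a set $X$ is $\omega^n$-c.e.\ if and only if $X\btl\es^{nb}$.
\end{enumerate}

We write $[C,D]$ for the set of $bT$ degrees of sets $A$ with $C\btl A\btl D$. We write $\R^k_\alpha$ for the set of $bT$ degrees of the sets $A^{kb}$, where $A$ is $\alpha$-c.e.

\section{The settling function}

In this preliminary section we describe the iterates of the bounded jump in terms of the iterates of one function.

\begin{definition}
Let $m_s(x)=x+1+t$, where $t\leq s$ is the last stage at which some $\varphi_i(y)$ with $i,y\leq x$ converges for the first time ($t=0$ if there is none). Let $m(x)=\lim_s m_s(x)$. Let $r(x)$ be the number of pairs $i,y\leq x$ with $\varphi_i(y)\conv$.
\end{definition}

The following properties are immediate, and we use them freely.
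\begin{enumerate}
\item The functions $m_s$ and $m$ are strictly increasing. The value $m_s(x)$ is nondecreasing in $s$ and changes at most $(x+1)^2$ times. When it changes, so does $m_s(x')$ for each $x'>x$.
\item If $s\geq m(x)$, then $m_s(y)=m(y)$ for all $y\leq x$. So these values can be computed from $x$ and $m(x)$.
\item The function $m$ dominates every computable function. If $\psi$ is partial computable, there is a $p$ such that $\psi(y)<m(p(x))$ for all $y\leq x$ in the domain of $\psi$.
\item We have $r\btl\es'$, and $m(x)$ is a partial computable function of $\la x,r(x)\ra$. In particular $m\btl\es'$.
\end{enumerate}

\begin{definition}
Let $m^k$ be the $k$-th iterate of $m$, with $m^0$ the identity. A function $f$ is \emph{$k$-bounded} if there is a $p$ with $f(x)\leq m^k(p(x))$ for all $x$.
\end{definition}

Note that $m^{k+1}$ dominates every $k$-bounded function.

\begin{lemma}\label{bounds}
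\begin{enumerate}
\item[(a)] If $f$ is $j$-bounded and $g$ is $k$-bounded, then $f\circ g$ is $(j+k)$-bounded. The $k$-bounded functions are closed under sums, products, and pairing.
\item[(b)] If the number of changes of an approximation is $k$-bounded, then the stage of its last change is $(k+1)$-bounded.
\item[(c)] For $j\geq1$, the number of changes of an $\omega^j$-c.e.\ approximation is $(j-1)$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $q$, the value $q(m(x))$ is a partial computable function of the computably bounded number $\la x,r(x)\ra$. So $q\circ m\leq m\circ q'$ for some $q'$. By induction, $q\circ m^k\leq m^k\circ q''$ for some $q''$. Both assertions follow.

(b) The stage of the $i$-th change at $x$ is a partial computable function of $\la x,i\ra$. It is therefore less than $m(p(\la x,i\ra))$ for some fixed $p$, and (a) applies.

(c) For $j=1$ the initial ordinal is a computable bound. Suppose the claim holds for $j$, and consider an approximation with ordinals $\omega^j\cdot\gamma_s(x)+\eta_s(x)$, where $\gamma_s(x)<\omega$ and $\eta_s(x)<\omega^j$. By (b), the stage $t(x)$ of the last change of $\gamma_s(x)$ is $1$-bounded. By induction, the number of changes at $x$ from stage $t$ until $\gamma_s(x)$ next changes is a $(j-1)$-bounded function $f(\la x,t\ra)$. The total number of changes is at most $t(x)+f(\la x,t(x)\ra)$, which is $j$-bounded.
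\end{proof}

\begin{definition}
For a function $v$, let $J(v)=\{\la x,e\ra\mid v(x)\in W_e\}$. For a function $g$, we write $A\res g$ for the function $x\mapsto A\res g(x)$. We let $A^*=J(A\res m)$.
\end{definition}

Clearly $\es'\btl J(v)$ for every $v$. We say that $v$ is \emph{obtained from $w$ with advice from $Y$} if $v(x)=\theta(x,a(x),w(p(x)))$ for all $x$, where $\theta$ is partial computable and $a\btl Y$ is a computably bounded function.

\begin{lemma}\label{advice}
If $v$ is obtained from $w$ with advice from $Y$, then $J(v)\btl J(w)\oplus Y$.
\end{lemma}

\begin{proof}
Given $\la x,e\ra$, use $Y$ to find $a(x)$, and compute an index $e'$ for the set $\{y\mid\theta(x,a(x),y)\conv\,\in W_e\}$. Then ask whether $\la p(x),e'\ra\in J(w)$. This query is computably bounded because $a$ is.
\end{proof}

\begin{lemma}\label{normal}
For every set $A$ we have $A^*\bte A^b$.
\end{lemma}

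\begin{proof}
The number $m(x)$ exceeds every convergent $\varphi_i(x)$ with $i\leq x$. So $x\in A^b$ is a c.e.\ property of $x$ and $A\res m(x)$, and $A^b\btl A^*$.

Conversely, let $\theta$ be partial computable with $\theta(x,r(x))=m(x)$. The statement ``$\theta(x,i)\conv$ and $A\res\theta(x,i)\in W_e$'' translates effectively into a question about $A^{b_0}$. To decide whether $\la x,e\ra\in A^*$, we find $r(x)\leq(x+1)^2$ from $\es'$ and ask this question with $i=r(x)$.
\end{proof}

Above $\es'$, each application of the bounded jump amounts to one more application of $m$ to the use.

\begin{lemma}\label{use}
Let $\es'\btl D$ and $k\geq0$. Then $X\btl D^{kb}$ if and only if $D$ computes $X$ with $k$-bounded use.
\end{lemma}

\begin{proof}
The case $k=0$ is the definition. Let $k=1$. With oracle $D$ we can find $m(x)$, read $D\res m(x)$, and ask $\es'$ whether this string is in $W_e$. So $D$ computes $D^*$, and hence any $X\btl D^b$, with $1$-bounded use. Conversely, if $X=\Phi^D$ with use at most $m(p(x))$, then $x\in X$ is a c.e.\ property of $x$ and $D\res m(p(x))$. So $X\btl D^*$.

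Now assume the lemma for $k$. By the case just proved, $X\btl D^{(k+1)b}$ if and only if $D^{kb}$ computes $X$ with $1$-bounded use. If this holds, then $D$ computes $X$ with $(k+1)$-bounded use, by composition. Conversely, suppose $X=\Phi^D$ with use at most $m^{k+1}(p(x))$, and let
$$Z=\{\la x,y\ra\mid\Phi^{D\res m^k(y)}(x)\conv=1\}.$$
Using $\es'$ to find $m^k(y)$ and to decide convergence, $D$ computes $Z$ with $k$-bounded use. So $Z\btl D^{kb}$. Since $x\in X\iff\la x,m(p(x))\ra\in Z$, the set $D^{kb}$ computes $X$ with $1$-bounded use.
\end{proof}

Whenever $k$ is fixed and we work with the $(k+1)$-st jump, we write $M=m^{k+1}$ and $M_s=m_s^{k+1}$. The value $M_s(x)$ is nondecreasing in $s$ and changes only when $m_s(m^k(x))$ does. So its number of changes is $k$-bounded.

\begin{lemma}\label{approx}
Let $k\geq0$.
\begin{enumerate}
\item[(a)] $J(A\res M)\btl A^{(k+1)b}$.
\item[(b)] Suppose $X\btl A^{(k+1)b}$. Then there are $p$ and a computable $\{0,1\}$-valued function $\xi_s(x,\sigma)$ with $\lim_s\xi_s(x,A\res M(p(x)))=X(x)$, such that for every $x$ and $\sigma$ the value $\xi_s(x,\sigma)$ changes at most $m^k(p(x))+1$ times.
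\item[(c)] $X\btl\es^{(k+1)b}$ if and only if $X$ has an approximation whose number of changes is $k$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{normal} and \ref{use}, we have $X\btl A^{(k+1)b}$ if and only if $A^*$ computes $X$ with $k$-bounded use. Part (a) follows, since $\la x,e\ra\in J(A\res M)\iff\la m^k(x),e\ra\in A^*$.

For (b), let $X=\Phi^{A^*}$ with use at most $m^k(p(x))$. The sets
$$\sigma^*=\{\la y,e\ra\mid m_{|\sigma|}(y)\leq|\sigma|\ \wedge\ \sigma\res m_{|\sigma|}(y)\in W_e\}$$
are uniformly c.e. If $\sigma=A\res M(p(x))$, then $\sigma^*$ agrees with $A^*$ below $m^k(p(x))$. Let $\xi_s(x,\sigma)=\Phi^{\sigma^*}(x)[s]$ if this converges to $0$ or $1$ with use at most $m_s^k(p(x))$. Otherwise keep the previous value, starting with $0$. Between any two changes, a number below $m^k(p(x))$ enters $\sigma^*$. This proves (b).

For later use, observe that
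\begin{equation}\label{count}
\begin{gathered}
\text{if $\sigma_s$ changes at most $N$ times, then $\xi_s(x,\sigma_s)$}\\
\text{changes at most $(N+1)(m^k(p(x))+2)$ times.}
\end{gathered}
\end{equation}
Taking $\sigma_s=\es\res M_s(p(x))$ gives the forward direction of (c). For the converse, suppose there are at most $m^k(p(x))$ changes at $x$. Then $\es'$ can find this bound, and then the exact number of changes, with $k$-bounded use. Now apply Lemma \ref{use} with $D=\es'$.
\end{proof}

\section{Interpolation}

\begin{theorem}\label{interp}
Let $k\geq1$ and $C\oplus\es'\btl D$. If $C^{kb}\btl B\btl D^{kb}$, then there is a set $A$ with $C\btl A\btl D$ and $A^{kb}\bte B$.
\end{theorem}

For the proof we spread out the bits of $B$. They will be far enough apart for $D$ to compute them with bounded use, and close enough together for the bounded jump to find them.

\begin{definition}
$S_p(B)=\{\la x,m(p(x))\ra\mid x\in B\}$.
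\end{definition}

If $\la y,m(p(y))\ra<m(x)$, then $y\leq p(y)<x$. So $S_p(B)\res m(x)$ can be computed from $m(x)$ and $B\res x$.

\begin{lemma}\label{spread}
For all $B$, $C$, and $p$ we have $(C\oplus S_p(B))^b\bte C^b\oplus B$.
\end{lemma}

\begin{proof}
Let $A=C\oplus S_p(B)$. The function $A\res m$ is obtained from $C\res m$ with advice $B\res x$, since $m(x)$ is the length of $C\res m(x)$. So $A^*\btl C^*\oplus B$.

Conversely, $C^b\btl A^b$ because $C\btl A$. Choose $q$ with $m(q(x))>2\la x,m(p(x))\ra+1$. Then $x\in B$ if and only if $A\res m(q(x))$ has a $1$ in some place of the form $2\la x,y\ra+1$. So $B\btl A^*$.
\end{proof}

\begin{lemma}\label{below}
If $\es'\btl D$ and $B\btl D^b$, then $S_p(B)\btl D$ for some $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{use}, choose $p$ so that $D$ computes $B$ with use at most $m(p(x))$. Given $\la x,y\ra$, use $\es'$ to decide whether $y=m(p(x))$. If so, compute $B(x)$ from $D\res y$.
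\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
For $k=1$, let $A=C\oplus S_p(B)$, with $p$ given by Lemma \ref{below}. For $k>1$, the case $k=1$ gives a set $E$ with $C^{(k-1)b}\btl E\btl D^{(k-1)b}$ and $E^b\bte B$. Apply the induction hypothesis to $E$.
\end{proof}

\begin{cor}
For every set $C$ and all $j,k\geq1$, the $k$-th bounded jump maps $[C,C^{jb}]$ onto $[C^{kb},C^{(j+k)b}]$.
\end{cor}

If $\es'\leq_{tt}B$, then any equivalence $A^{kb}\bte B$ is automatically a $tt$-equivalence. This is because of the standard fact that $X\btl Y$ and $\es'\leq_{tt}Y$ imply $X\leq_{tt}Y$: we can ask $\es'$ what the reduction does on each possible oracle string. So all of our inversion theorems hold for the $tt$ degrees above $\es'$ as well.

\begin{remark}
The hypothesis $\es'\btl D$ cannot be removed from Theorem \ref{interp}, even when $C=\es$ and $k=1$.
\end{remark}

\begin{proof}
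By the hyperimmune-free basis theorem \cite{JS} relative to $\es'$, there is a $2$-random set $R$ such that every function computable from $R\oplus\es'$ is bounded by one computable from $\es'$. Let $Y$ be the even half of $R$. By van Lambalgen's theorem (see \cite{Nies}) we have $\es'<_T Y\oplus\es'<_T R\oplus\es'$. Cooper \cite{Cooper} showed that every Turing degree above $\es'$ contains $D\oplus\es'$ for some $D$ of minimal Turing degree. Take such a $D$ with $D\oplus\es'\equiv_T R\oplus\es'$. For each $A\btl D$, the set $A^b$ is Turing equivalent to $\es'$ or to $R\oplus\es'$.

Now $D^b$ computes $Y$ with use bounded by some $g\leq_T\es'$. Replacing $g(x)$ by the largest value taken by an approximation to it, we may assume that the relation $g(x)\leq y$ is $\Pi_1$. Let $B=\es'\oplus\{\la x,g(x)\ra\mid x\in Y\}$. As in Lemma \ref{below} we have $\es^b\btl B\btl D^b$. But $B\equiv_T Y\oplus\es'$, so $B$ is not equivalent to any such $A^b$.
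\end{proof}

\section{Inversion in the Ershov hierarchy}

We now prove the main theorem.

\begin{theorem}\label{main}
Let $j\geq0$ and $k\geq1$. Then $[\es^{kb},\es^{(j+k+1)b}]\subseteq\R^k_\alpha$ if and only if $\alpha\geq\omega^j+\omega$.
\end{theorem}

Every $\omega^{j+1}$-c.e.\ set is $bT$ reducible to $\es^{(j+1)b}$, so the theorem has the following consequence.

\begin{cor}\label{ranges}
If $k\geq 1$ and $\omega^j+\omega\leq\alpha\leq\omega^{j+1}$, then $\R^k_\alpha=[\es^{kb},\es^{(j+k+1)b}]$.
\end{cor}

We begin with the upper bound. We already have an $\omega^{j+1}$-c.e.\ inverse $Z$. The approximation to each bit of $Z$ passes through a computably bounded number of phases, each governed by an ordinal below $\omega^j$. We will code this bit as the parity of a block of bits of $A$, and use different members of the block to follow it in different phases. The danger is that $A^b$ could learn which members were used. To prevent this we mask the block with a string of even parity. The mask changes a computably bounded number of times, which accounts for the term $\omega$ in $\omega^j+\omega$.

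\begin{lemma}\label{upper}
Let $j\geq1$ and $\es^b\btl B\btl\es^{(j+2)b}$. Then there is an $(\omega^j+\omega)$-c.e.\ set $A$ with $A^b\bte B$.
\end{lemma}

\begin{proof}
By Lemmas \ref{spread} and \ref{below}, choose $p$ so that $Z=S_p(B)$ is $\omega^{j+1}$-c.e.\ and $Z^b\bte B$. Fix an approximation $Z_s(i)$ with ordinals $\omega^j\cdot\gamma_s(i)+\eta_s(i)$, where $\gamma_s(i)<\omega$ and $\eta_s(i)<\omega^j$. A new \emph{phase} for $i$ begins whenever $\gamma_s(i)$ changes.

\emph{Coding.} Divide $\omega$ into consecutive intervals $I_0,I_1,\ldots$, whose computable sizes $N_i\geq1$ are specified below. Consider sequences $\pi=(d_i,\beta_i)_{i\in\omega}$, where $d_i\in I_i$ and $\beta_i\subseteq I_i$ has even size. For any set $X$, let $A(\pi,X)$ be the symmetric difference of $\bigcup_i\beta_i$ and $\{d_i\mid i\in X\}$. Then $X(i)$ is the parity of $|A(\pi,X)\cap I_i|$. Also $A(\pi,X)\res u$ depends only on $X\res u$ and the first $u$ terms of $\pi$. We will construct $\pi$ and let $A=A(\pi,Z)$.

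Give the sequences $\pi$ the probability measure under which all $d_i$ and $\beta_i$ are independent and uniform. For a string $\tau$ of length $x$, let
$$Z_{\tau,s}=\{\la y,m_s(p(y))\ra\mid y<x\ \wedge\ \tau(y)=1\}.$$
For $t=\la\tau,e\ra$ define the event
$$T_{t,s}=\{\pi\mid A(\pi,Z_{\tau,s})\res m_s(x)\in W_{e,s}\}.$$
Call $s$ a \emph{reset} for $t$ if $m_s(p(x))\neq m_{s-1}(p(x))$. At all other stages $T_{t,s-1}\subseteq T_{t,s}$. The events $T_{t,s}$ are eventually equal to an event $T_t$, which depends on finitely many terms of $\pi$.

For any fixed $X$ and any value of $d_i$, the set $A(\pi,X)\cap I_i$ is uniformly distributed over the subsets of $I_i$ of parity $X(i)$. Hence
\begin{equation}\label{indep}
\Pr(T_{t,s}\mid d_0,\beta_0,\ldots,d_{i-1},\beta_{i-1},d_i)\ \text{ does not depend on }d_i.
\end{equation}

We will make a sequence of \emph{decisions} $\kappa_0,d_0,\beta_0,\kappa_1,d_1,\beta_1,\ldots$, numbered $1,2,3,\ldots$. Here $\kappa_t\in\{0,1\}$ is a prediction of whether $\pi\in T_t$. For a finite initial sequence $\rho$ of decisions, let $V_s(\rho)$ be the probability, given the values $d_i$ and $\beta_i$ in $\rho$, that every $\kappa_t$ in $\rho$ correctly predicts membership in $T_{t,s}$. This is a computable rational, and it is $1$ for the empty sequence.

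Let $L_i$ be a computable bound on the number of stages which begin a new phase for $i$ or are resets for some $t\leq i$. It does not depend on the sizes of the intervals. Let $c_0=0$, and define recursively
\begin{align*}
c_n&=(c_{n-1}+L_i+1)\,(1+(i+1)4^n)&&\text{for }n=3i+1,\ 3i+2,\\
N_i&=4^{3i+2}\,c_{3i+2},\\
c_n&=(c_{n-1}+L_i+1)\,(1+2^{N_i}(i+1)4^n)&&\text{for }n=3i+3.
\end{align*}

\emph{Stage $s$:} We treat the decisions $n=1,\ldots,3s+3$ in order. Write $\rho_n$ for the first $n$ of them. We \emph{keep} decision $n$ from the previous stage if all of the following hold:
\begin{enumerate}
\item it was defined at the previous stage, and all earlier decisions have been kept;
\item keeping it gives $V_s(\rho_n)\geq4^{-n}$;
\item if it is $d_i$, then $s$ does not begin a new phase for $i$.
\end{enumerate}
Otherwise we \emph{choose} it so that $V_s(\rho_n)\geq2\cdot4^{-n}$. When we choose $d_i$, we take a value never chosen before. This completes the construction.

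\emph{Decision $n$ is chosen at most $c_n$ times.} We prove this by induction on $n$, for as long as the construction runs. Let decision $n$ be one of $\kappa_i,d_i,\beta_i$. Divide the stages $s\geq i$ into periods. A new period starts whenever decision $n-1$ is chosen, and at each stage counted by $L_i$. There are at most $c_{n-1}+L_i+1$ periods. Within a period the earlier decisions are fixed, and the events $T_{t,s}$ with $t\leq i$ increase.

Suppose consecutive choices of decision $n$ occur at stages $s<s'$ of one period, and let $\rho_n$ be as at stage $s$. Then $V_s(\rho_n)-V_{s'}(\rho_n)>4^{-n}$. So the quantity
$$\sum_{t\leq i}\Pr(T_{t,u}\mid\text{the values of $d$ and $\beta$ in }\rho_n)$$
increases by more than $4^{-n}$ as $u$ goes from $s$ to $s'$. For each value of decision $n$, this quantity is nondecreasing throughout the period and is at most $i+1$. If the decision is $\kappa_i$ or $d_i$, the quantity is the same for all values, by (\ref{indep}) in the second case. So there are at most $1+(i+1)4^n$ choices in the period. If the decision is $\beta_i$, we count separately for each value and get at most $1+2^{N_i}(i+1)4^n$ choices. The bound $c_n$ follows.

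\emph{A choice is always possible.} When we reach decision $n$ we have $V_s(\rho_{n-1})\geq4\cdot4^{-n}$. For $\kappa_i$, this number is the sum of the two possible values of $V_s(\rho_n)$. For $d_i$ and $\beta_i$, it is the average of the possible values. The values of $d_i$ already chosen form a fraction at most $c_n/N_i=4^{-n}$ of $I_i$, so they contribute at most $4^{-n}$ to the average. In each case a permitted value has $V_s(\rho_n)\geq2\cdot4^{-n}$.

\emph{We have $A^b\bte B$.} Let $\pi$ and $\kappa_t$ be given by the final decisions, and let $A=A(\pi,Z)$. Then $Z\btl A$, so $B\btl A^b$.

Fix $t$, and take $n$ so large that $\rho_n$ includes $\kappa_t$ and all terms of $\pi$ on which $T_t$ depends. Since $V_s(\rho_n)>0$ for all large $s$, we have $\kappa_t=1\iff\pi\in T_t$. For $\tau=B\res x$ and large $s$, the set $Z_{\tau,s}$ agrees with $Z$ below $m(x)$. Hence
$$\la x,e\ra\in A^*\iff\kappa_{\la B\res x,\,e\ra}=1.$$
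The set $\{t\mid\kappa_t=1\}$ is $\omega$-c.e., so $A^*\btl B\oplus\es'\bte B$.

\emph{The set $A$ is $(\omega^j+\omega)$-c.e.} Let $y\in I_i$. From stage $i$ on, approximate $A(y)$ using $Z_s(i)$ and the current $d_i$ and $\beta_i$. Let $h_s$ be $c_{3i+3}$ minus the number of choices of $\beta_i$ made by stage $s$. The stages at which $d_i=y$ form a single interval, possibly empty, which lies within one phase for $i$. Assign to $y$ the ordinal $\omega^j+h_s$ until this interval begins, the ordinal $\eta_s(i)+h_s$ during it, and the ordinal $h_s$ after it.

These ordinals are nonincreasing and below $\omega^j+\omega$. Suppose the approximation to $A(y)$ changes at stage $s$. If $\beta_i$ is chosen at $s$, as it is whenever $d_i$ is, then $h_s$ decreases. Otherwise $y=d_i$ and $Z_s(i)$ has changed within a phase, so $\eta_s(i)$ decreases. In both cases the ordinal of $y$ decreases.
\end{proof}

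We turn to the lower bound. Suppose we have a short list of guesses at the jump of $A$, one of which is right. By the Recursion Theorem we can ask the guesses whether the true initial segment of $A$ is among the strings we have marked. While a guess says no, we mark every string that appears. The right guess must eventually say yes. Repeating this shows that the true initial segment appears at several well separated times.

\begin{lemma}\label{recur}
Let $k\geq0$, $n\geq1$, and $Y\btl\es^{(k+1)b}$. Fix an approximation to a set $A$, and let $\sigma^x_s=A_s\res M_s(x)$. There are a computable function $f$ and partitions of the stages into intervals, called \emph{$x$-epochs}, which are computable uniformly in $x$ and satisfy the following.
\begin{enumerate}
\item The number of $x$-epochs is $k$-bounded, and $M_s(x)$ is constant on each of them.
\item If $Y^{[i]}\res f(x)=J(A\res M)\res f(x)$ for some $i\leq x$, then $A\res M(x)$ occurs as $\sigma^x_s$ in at least $n$ different $x$-epochs.
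\end{enumerate}
\end{lemma}

\begin{proof}
Fix an approximation to $Y$ whose number of changes is $k$-bounded. For each $x$ and $i\leq x$ we run a procedure which gives every string a \emph{level}, initially $0$. By the Recursion Theorem we may use a computable function $e$ such that, for $l<n$, the set $W_{e(x,i,l)}$ consists of the strings whose level in this procedure ever exceeds $l$. Let
$$\lambda^{x,i}_s=\bigl|\{l<n\mid\la x,e(x,i,l)\ra\in Y_s^{[i]}\}\bigr|.$$
At stage $s$, if the level of $\sigma^x_s$ equals $\lambda^{x,i}_s$ and is less than $n$, the procedure raises it by one.

Start a new $x$-epoch whenever $M_s(x)$ or some $\lambda^{x,i}_s$ with $i\leq x$ changes. Then (1) holds. Let $f(x)$ exceed all the numbers $\la x,e(x,i,l)\ra$ with $i\leq x$ and $l<n$.

Suppose $i$ is as in (2). Then $\lim_s\lambda^{x,i}_s$ is the final level of $A\res M(x)$. If this were less than $n$, the level would be raised again at a late stage. So it is $n$. Thus $\sigma^x_s=A\res M(x)$ at stages where $\lambda^{x,i}_s$ takes each of the values $0,\ldots,n-1$. These stages lie in different epochs.
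\end{proof}

Short lists of guesses are available for sets of low Kolmogorov complexity.

\begin{definition}[Franklin, Greenberg, Stephan, and Wu \cite{FGSW}]
A set $X$ is \emph{anti-complex} if for every computable, nondecreasing, unbounded $g$ and almost all $l$, the plain Kolmogorov complexity of $X\res g(l)$ is at most $l$.
\end{definition}

\begin{lemma}\label{anti}
Every set $S_p(B)$ is anti-complex.
\end{lemma}

\begin{proof}
Let $x=\lfloor l/2\rfloor$. For almost all $l$ we have $m(x)>g(2x+1)\geq g(l)$. Then $S_p(B)\res g(l)$ can be computed from $l$, $r(x)$, and $B\res x$. These are described by $l/2+O(\log l)$ bits.
\end{proof}

\begin{lemma}\label{gap}
Let $j,k\geq0$, let $A$ be $\alpha$-c.e.\ with $\alpha<\omega^j+\omega$, and let $X$ be anti-complex. If $A^{(k+1)b}\btl X\oplus\es^{(k+1)b}$, then $A^{(k+1)b}\btl\es^{(j+k+1)b}$.
\end{lemma}

\begin{proof}
Choose $n$ and an approximation to $A$ which is $n$-c.e.\ if $j=0$, and $(\omega^j+n)$-c.e.\ if $j\geq1$. Call $y$ \emph{active} once $A_s(y)$ has changed $n+1$ times. If $j=0$, no number is ever active. If $j\geq1$, an active number has ordinal below $\omega^j$.

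List the programs for the universal machine in order of length. Let $X_i$ be the finite set whose characteristic string is the output of the $i$-th program, with $X_i=\es$ if there is no output. For each $q$ and almost all $x$, there is an $i\leq x$ with $X_i\res q(x)=X\res q(x)$. Indeed, if $2^{l+1}\leq x<2^{l+2}$, we can take a program of length at most $l$ for $X\res q(2^{l+2})$.

Let $\Delta$ reduce $J(A\res M)$ to $X\oplus\es^{(k+1)b}$ with computable use bound $\delta$, and let
$$Y=\{\la i,z\ra\mid\Delta^{(X_i\oplus\es^{(k+1)b})\res\delta(z)}(z)\conv=1\}.$$
Then $Y\btl\es^{(k+1)b}$, since we can find the oracle string and then ask $\es'$ about the computation. Apply Lemma \ref{recur} to $Y$, with $n+2$ in place of $n$. For almost all $x$, the string $A\res M(x)$ occurs in at least $n+1$ epochs before the last $x$-epoch. We use this to approximate $A\res M$ with few changes.

Fix $x$, and let $N$ be the number of $x$-epochs. At the first stage $t$ of each epoch, let $H$ be the set of strings of length $M_t(x)$ which have occurred as $\sigma^x_s$ in at least $n+1$ earlier epochs. Let $K$ be the set of $y<M_t(x)$ which are active at stage $t$. Suppose two members of $H$ occurred in the same $n+1$ earlier epochs and differ at $y$. Then $A_s(y)$ changed inside each of those epochs, so $y\in K$. Hence the members of $H$ have at most $N^{n+1}$ different restrictions to the complement of $K$.

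For each pair of different restrictions, \emph{select} the least place where they differ. Say that the selected numbers and the members of $K$ are \emph{watched}. Any two members of $H$ differ at a watched number. Over all epochs, at most $N^{2n+3}$ numbers are selected.

Let $\tau^x_s=\sigma^x_s$ if this string belongs to the set $H$ of the current epoch. Otherwise keep the previous value, starting with the empty string. For almost all $x$ we have $\lim_s\tau^x_s=A\res M(x)$. Between two changes of $\tau^x_s$ in one epoch, the approximation to $A$ changes at a watched number. So $\tau^x_s$ changes at most $N+w(x)$ times, where $w(x)$ is the total number of changes at numbers which are ever watched.

We claim that $w$ is $(j+k)$-bounded. If $j=0$, then each $K$ is empty and $w(x)\leq nN^{2n+3}$, as required.

Suppose $j\geq1$. Call a stage \emph{special} if it begins an epoch, or if a number already selected becomes active at that stage. The special stages are computable uniformly in $x$, and their number is $k$-bounded. By Lemma \ref{bounds}(b), the last special stage $t^*$ is a $(k+1)$-bounded function of $x$. A watched number $y$ is either never active or is active at stage $t^*$. In the first case $A_s(y)$ changes at most $n$ times. In the second case it changes at most $t^*+g(\la y,t^*\ra)$ times, for a fixed $(j-1)$-bounded function $g$. Here we have applied Lemma \ref{bounds}(c) to the tails $(A_{t+s}(y))_{s\in\omega}$ whose initial ordinal is below $\omega^j$. All watched numbers are less than $M(x)$, and $M$ is $(j+k)$-bounded. The claim now follows from Lemma \ref{bounds}(a).

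Finally, take $p$ and $\xi$ from Lemma \ref{approx}(b) for the set $A^{(k+1)b}$ itself. The approximation $\xi_s(x,\tau_s^{p(x)})$ converges to $A^{(k+1)b}(x)$ for almost all $x$. By (\ref{count}) its number of changes is $(j+k)$-bounded. Lemma \ref{approx}(c) gives $A^{(k+1)b}\btl\es^{(j+k+1)b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\es^{kb}\btl B\btl\es^{(j+k+1)b}$. There is a set $E$ with $\es^b\btl E\btl\es^{(j+2)b}$ and $E^{(k-1)b}\bte B$. This is trivial if $k=1$ and follows from Theorem \ref{interp} otherwise. There is then an $(\omega^j+\omega)$-c.e.\ set $A$ with $A^b\bte E$. This follows from Lemma \ref{upper} if $j\geq1$, and from Theorem \ref{interp} with $C=\es$ and $D=\es'$ if $j=0$. So $A^{kb}\bte B$.

For the converse let $D=\es^{(j+k+1)b}$, and choose $p$ so that $X=S_p(D^b)\btl D$. By Lemma \ref{spread} we have $X^b\bte D^b\not\btl D$, and hence $X\not\btl\es^{(j+k)b}$. The degree of $X\oplus\es^{kb}$ belongs to $[\es^{kb},D]$. By Lemmas \ref{anti} and \ref{gap}, it does not belong to $\R^k_\alpha$ for any $\alpha<\omega^j+\omega$.
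\end{proof}

When $j=0$, the same set $X\oplus\es^{kb}$ gives a whole interval which the finite levels miss.

\begin{cor}\label{interval}
For each $k\geq1$ there is a set $B$ with $\es^{kb}<_{bT}B\btl\es^{(k+1)b}$ and the following property. If $A$ is $n$-c.e.\ for some $n$ and $A^{kb}\btl B$, then $A^{kb}\bte\es^{kb}$.
\end{cor}

\section{The finite levels}

Below $\omega$, the Ershov hierarchy gives exactly two nontrivial classes of jumps.

\begin{theorem}\label{finite}
For every $k\geq1$ we have
$$\R^k_1\subsetneq\R^k_2=\R^k_3=\R^k_4=\cdots\subsetneq\R^k_\omega.$$
\end{theorem}

The last inclusion is proper by Corollary \ref{interval}. The equalities follow from Lemma \ref{collapse} below, and the first inclusion is proper by Lemma \ref{separate}. We start with a way of assembling finite sets into one set with a prescribed jump.

\begin{lemma}\label{assemble}
Let the sets $V_{x,\ell}\subseteq\{z\mid z<q(\ell)\}$ be uniformly $n$-c.e., and let $u(x)=\la V_{y,m(p(y))}\mid y\leq x\ra$. Then there is an $n$-c.e.\ set $A$ with $A^b\bte J(u)$.
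\end{lemma}

\begin{proof}
Start with $A_0=\es$. At each stage $s>0$ with $m_s(p(y))=\ell$, set $A_s(\la y,\ell,z\ra)=V_{y,\ell}(z)[s]$ for all $z<q(\ell)$. Make no other changes. Then $A$ is $n$-c.e.

For a sufficiently fast growing $q'\geq p$, the string $A\res m(q'(x))$ includes the copies of all the sets listed in $u(x)$. Its length tells us the values $m(p(y))$ for $y\leq x$, and so locates them. Hence $J(u)\btl A^*$ by Lemma \ref{advice}.

Conversely, we show that $A\res m$ is obtained from $u$ with advice $r(p(x))$. The advice gives $m(y)$ for all $y\leq p(x)$. Let $\la y,\ell,z\ra<m(x)$. If $y\leq x$ and $\ell=m(p(y))$, we read this bit of $A$ from $u(x)$. In every other case $m_s(p(y))\neq\ell$ for all $s\geq m(p(x))$. For $y\leq x$ this holds because $m_s(p(y))$ has settled, and for $y>x$ because $m_s(p(y))\geq m(x)>\ell$. So the bit has its final value at stage $m(p(x))$. Thus $A^*\btl J(u)\oplus\es'\bte J(u)$.
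\end{proof}

The collapse rests on a combinatorial lemma. It orders the strings visited by an $n$-c.e.\ approximation so that each can be told apart from all its predecessors by looking at $n$ places.

\begin{lemma}\label{order}
Let $\sigma_0,\ldots,\sigma_T$ be strings of length $\ell$. Suppose consecutive strings differ in exactly one place, and each place changes at most $n$ times. There is a linear order $\prec$ on $\{\sigma_0,\ldots,\sigma_T\}$ with the following properties.
\begin{enumerate}
\item Its restriction to $\{\sigma_0,\ldots,\sigma_t\}$ is uniformly computable from $n$ and $\sigma_0,\ldots,\sigma_t$.
\item For each $\sigma$ there is a set of at most $n$ places such that every $\tau\prec\sigma$ differs from $\sigma$ in one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $y$ changes at step $s$ if $\sigma_s(y)\neq\sigma_{s-1}(y)$. Let $\sigma$ first occur as $\sigma_t$. We define steps $0=t_0\leq t_1\leq\cdots\leq t_n\leq t$ and sets of places $K_0\supseteq\cdots\supseteq K_n$, starting with $K_0=\{y\mid y<\ell\}$. Given $t_i$ and $K_i$, let
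$$E_i=\{y\in K_i\mid\sigma(y)\neq\sigma_{t_i}(y)\}.$$
Each member of $E_i$ changes at a step in $(t_i,t]$. Let $t_{i+1}\geq t_i$ be least such that each member of $E_i$ changes in $(t_i,t_{i+1}]$. Let $K_{i+1}$ be the set of all members of $K_i$ which change in that interval. Call $(t_1,\ldots,t_n)$ the \emph{signature} of $\sigma$.

The set $K_i$ is determined by $t_1,\ldots,t_i$. Since $E_i\subseteq K_{i+1}$, the string $\sigma$ agrees with $\sigma_{t_i}$ on $K_i\setminus K_{i+1}$. Each member of $K_n$ has used all its changes by step $t_n$, so $\sigma$ agrees with $\sigma_{t_n}$ on $K_n$. Thus different strings have different signatures. Order the strings lexicographically by signature. Then (1) holds.

Suppose $\tau\prec\sigma$, and let the first difference in their signatures be $t_{i+1}(\tau)<t_{i+1}(\sigma)$. The two strings have the same $t_i$ and $K_i$. Let $y$ be the place which changes at step $t_{i+1}(\sigma)$. By minimality, $y\in E_i(\sigma)$ and this is the first change of $y$ after step $t_i$. So $y\notin E_i(\tau)$, and $\tau(y)=\sigma_{t_i}(y)\neq\sigma(y)$. Hence the places which change at the steps $t_1(\sigma),\ldots,t_n(\sigma)$ witness (2).
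\end{proof}

\begin{lemma}\label{collapse}
If $A$ is $n$-c.e., then there is a $2$-c.e.\ set $D$ with $D^b\bte A^b$.
\end{lemma}

\begin{proof}
For each $\ell$, list the successive values $\sigma_0,\ldots,\sigma_T$ of $A_s\res\ell$, making simultaneous changes one at a time. Then $T\leq n\ell$ and $\sigma_T=A\res\ell$. Let $\prec$ be given by Lemma \ref{order}. As the list is generated we build a set $V_\ell$ of steps.

\emph{Step $t$:} Remove every $t'$ with $\sigma_t\prec\sigma_{t'}$. If no $t'$ with $\sigma_{t'}=\sigma_t$ is present, insert $t$. We call this an insertion \emph{for} $\sigma_t$.

The sets $V_\ell\subseteq\{0,\ldots,n\ell\}$ are uniformly $2$-c.e. By induction, after step $t$ the strings attached to the members of the set are $\prec$-increasing, and the largest member has string $\sigma_t$. So whenever a member is removed, all larger members are removed with it. It follows that the final set $V_\ell$ is the set as it stood just after the last insertion for $A\res\ell$.

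Let $N(\ell)$ be the number of insertions for $A\res\ell$. Between two of them some $\tau\prec A\res\ell$ occurs, so one of $n$ fixed places changes. Hence $N(\ell)\leq n^2+1$.

Let $u(x)=\la V_{m(y)}\mid y\leq x\ra$. The statement ``there are at least $i$ insertions for $\sigma$ in the process for length $|\sigma|$'' is a c.e.\ property of $\sigma$ and $i$. So the computably bounded function $a(x)=\la N(m(y))\mid y\leq x\ra$ is $bT$ reducible to $A^*$. From $x$, $a(x)$, and $A\res m(x)$ we can compute $u(x)$, by running each process until the right insertion. Thus $J(u)\btl A^*$.

Conversely, given $r(x)$ and $u(x)$, we find $A\res m(x)$ by running the process for length $m(x)$ up to step $\max V_{m(x)}$. Thus $A^*\btl J(u)$. Lemma \ref{assemble} now gives a $2$-c.e.\ set $D$ with $D^b\bte J(u)\bte A^b$.
\end{proof}

A $2$-c.e.\ approximation can return to the same initial segment many times, while a c.e.\ approximation never returns. With Lemma \ref{recur} we can detect this difference in the jump.

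\begin{lemma}\label{separate}
For each $k\geq0$ there is a $2$-c.e.\ set $D$ such that no c.e.\ set $A$ has $A^{(k+1)b}\bte D^{(k+1)b}$.
\end{lemma}

\begin{proof}
Write $(x)_0$ for the first coordinate of $x$. Let $x_0=0$ and $x_{l+1}=\la(l)_0,m^{k+2}(x_l)\ra$, and let $P=\{x_l\mid l\in\omega\}$. Every $e$ is the first coordinate of infinitely many members of $P$. Define $P_s$ in the same way from $m_s$. Then $P_s(x)$ depends only on the values $m_s(y)$ with $y\leq x$, so it converges to $P(x)$ with at most $(x+1)^2$ changes.

Given $x$ and $s$, let $e=(x)_0$, and let $t\leq s$ be greatest such that $\varphi_{e,s}(\la x,t'\ra)\conv$ for all $t'\leq t$. Say that $x$ \emph{wants a marker} at stage $s$ if $x\in P_s$, such a $t$ exists, and $\varphi_e(\la x,t\ra)=0$.

\emph{Stage $s$:} For each $x<s$ do the following. If $x$ does not want a marker, remove from $D$ any number of the form $\la x,z\ra$. If $x$ wants a marker and $D$ contains no such number, enumerate $\la x,z\ra$ for the least $z<M_s(x)$ not yet used for $x$, if there is one.

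The set $D$ is $2$-c.e. Let $Z=\{x\mid\exists z\,\la x,z\ra\in D\}$, so that $Z\subseteq P$. Any witness $z$ is less than $M(x)$, and hence $Z\btl J(D\res M)\btl D^{(k+1)b}$.

We claim that no $Z'\btl\es^{(k+1)b}$ agrees with $Z$ on almost all of $P$. Let $\varphi_e(\la x,t\ra)$ be an approximation to $Z'$ whose number of changes is $k$-bounded. Since $M$ dominates every $k$-bounded function, a large $x\in P$ with $(x)_0=e$ does not exhaust its $M(x)$ markers. For such $x$ we have $Z(x)=1-Z'(x)$, which proves the claim.

Suppose $A$ is c.e.\ and $A^{(k+1)b}\bte D^{(k+1)b}$. By Lemma \ref{approx}, take $p$ and $\xi$ for the reduction $Z\btl A^{(k+1)b}$, and take $q$ and $\xi'$ for the reduction $J(A\res M)\btl D^{(k+1)b}$. Let $F_i$ be the finite set with canonical index $i$, and let
$$Y=\{\la i,z\ra\mid\lim_s\xi'_s(z,F_i\res M_s(q(z)))=1\}.$$
By (\ref{count}) and Lemma \ref{approx}(c) we have $Y\btl\es^{(k+1)b}$. Apply Lemma \ref{recur} to $Y$ and an enumeration of $A$, with $n=2$, to obtain $f$ and the epochs.

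Let $x=x_l$ be large, with $x\notin Z$. The members of $D$ below $x_{l+1}$ are markers for $x_0,\ldots,x_{l-1}$. They are less than $\la y,y\ra$, where $y=M(x_{l-1})$. So they form a set $F_i$ with $i<2^{\la y,y\ra}\leq m(y)\leq x\leq p(x)$. Also
$$x_{l+1}\geq M(m(x))>M(q(f(p(x)))).$$
Hence $Y^{[i]}$ agrees with $J(A\res M)$ below $f(p(x))$, and so $A\res M(p(x))$ occurs in two $p(x)$-epochs. Since $A_s$ and $M_s$ are monotone in $s$, the stages at which $\sigma_s^{p(x)}$ takes any given value form an interval. Therefore $\sigma^{p(x)}_s$ is constant on the last $p(x)$-epoch.

Now for any $x$ let $Z'_s(x)=\xi_s(x,\sigma_s^{p(x)})$ if this string has been constant so far in the current $p(x)$-epoch, and let $Z'_s(x)=1$ otherwise. The number of changes is $k$-bounded, so the limit $Z'$ is $bT$ reducible to $\es^{(k+1)b}$. We have $Z'(x)=Z(x)$ if the string is constant on the last epoch, and $Z'(x)=1$ otherwise. Thus $Z'$ agrees with $Z$ on all of $Z$ and on almost all of $P\setminus Z$. This contradicts the claim.
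\end{proof}

It remains to say which degrees belong to $\R^1_1$. By the classical modulus lemma, a set has c.e.\ Turing degree exactly when it computes the settling time of one of its own approximations. The bounded jumps of c.e.\ sets have a similar description. The \emph{change function} of an approximation $B_s$ is the function $c$ such that $c(x)$ is the number of stages at which $B_s\res x$ changes.

\begin{theorem}\label{ce}
A set $B$ is $bT$ equivalent to the bounded jump of a c.e.\ set if and only if it has an approximation whose change function $c$ is $1$-bounded and satisfies $J(c)\btl B$.
\end{theorem}

\begin{proof}
Suppose $B$ has such an approximation, with $c(x)\leq m(p(x))$. The sets $V_{x,\ell}=\{z\mid z<\min(c(x),\ell)\}$ are uniformly c.e. By Lemma \ref{assemble} there is a c.e.\ set $A$ with $A^b\bte J(u)$, where $u(x)=\la c(0),\ldots,c(x)\ra$. From $x$ and $c(x)$ we can find a stage after which $B_s\res x$ is constant, and hence compute both $u(x)$ and $B\res x$. So $J(u)\bte J(c)$ and $B\btl J(c)$. Therefore $A^b\bte B$.

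Conversely, let $B\bte A^b$ with $A$ c.e. Take $p$ and $\xi$ from Lemma \ref{approx}(b) with $k=0$, and let $B_s(y)=\xi_s(y,A_s\res m_s(p(y)))$. By (\ref{count}), the change function $c$ is $1$-bounded. From $x$ and $\sigma=A\res m(p(x))$ we can find the first stage $t$ with $A_t\res m_t(p(x))=\sigma$. None of the strings $A_s\res m_s(p(y))$ with $y<x$ changes after stage $t$. So the number $a(x)$ of later changes of $B_s\res x$ is at most $\sum_{y<x}(p(y)+1)$. The existence of at least $i$ such changes is a c.e.\ property of $x$, $i$, and $\sigma$, so $a\btl A^*$. Thus $c$ is obtained from $A\res m$ with advice from $A^*$, and $J(c)\btl A^*\bte B$.
\end{proof}

\section{Further Study}

Corollary \ref{ranges} determines $\R^k_\alpha$ for every infinite $\alpha<\omega^\omega$ other than the ordinals $\omega^j+n$ with $j,n\geq1$. For these ordinals, Theorem \ref{main} shows that $\R^k_\alpha$ is a proper subset of $[\es^{kb},\es^{(j+k+1)b}]$. We do not know whether the classes $\R^k_{\omega^j+n}$ increase strictly with $n$ or collapse as in Theorem \ref{finite}. The proof of Lemma \ref{order} depends on a constant bound for the number of changes, so it does not apply to them.

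It would also be interesting to have a description of $\R^1_2$ in the manner of Theorem \ref{ce}, and to know for which sets $D$ not above $\es'$ the bounded jump maps $[\es,D]$ onto $[\es^b,D^b]$.

\end{document}
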